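\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Lt}{\mathcal L_t}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{The First-Order Theory of Topological Modules:\\ Invariants and Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the topological modules over an arbitrary discrete ring up to
equivalence in the first-order topological language $\Lt$, by proving an
analogue of the Baur--Monk theorem. We deduce that the theory of Hausdorff
abelian groups of exponent $n$ is decidable exactly when $n$ is cube-free. We
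also show that the theory of real Fr\'echet spaces is undecidable.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Szmielew \cite{Sz} classified abelian groups up to elementary equivalence in
1955. Baur \cite{Ba1} and Monk \cite{Mo} extended the classification to modules
over any ring: the theory of a module is fixed by the indices of its positive
primitive subgroups in one another. For topological groups and modules, the
counterpart of first-order logic is the language $\Lt$ \cite{FZ,Ga}, in which
one may also quantify over small neighborhoods of a point.

The classification problem for $\Lt$ has been solved in special cases. Cherlin
and Schmitt \cite{CS2} gave invariants within the class of locally pure abelian
groups, and Schmitt \cite{Sch} treated the profinite ones. Kucera \cite{Ku},
generalizing a result of Garavaglia, proved elimination theorems for formulas
in topological modules. To our knowledge, no complete system of invariants has
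been found for arbitrary topological modules, or even for arbitrary topological
abelian groups.

There are similar gaps concerning decidability. The theory of Hausdorff abelian
groups is undecidable \cite{CS1}, but we know of no determination of the
exponent at which undecidability begins. Sperschneider proved that the locally
bounded real vector spaces have a decidable theory (see
\cite[Part II, \S4]{FZ}). This covers Banach spaces but not Fr\'echet spaces.
We settle all three questions.

\medskip\noindent{\bf Theorem \ref{t:main}.} Every $\Lt$-formula in point
variables is equivalent, in all topological $R$-modules, to a Boolean
combination of topological positive primitive formulas and index sentences. Two
topological $R$-modules are $\Lt$-equivalent iff they satisfy the same index
sentences.

\medskip\noindent{\bf Theorem \ref{t:cube}.} The $\Lt$-theory of Hausdorff
abelian groups of exponent $n$ is decidable iff $n$ is cube-free.

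\medskip\noindent{\bf Theorem \ref{t:frechet}.} Every class of real topological
vector spaces that contains the separable Fr\'echet spaces has an undecidable
$\Lt$-theory.

\medskip
The reduction to topological positive primitive formulas inside a fixed module
goes back to Garavaglia and Kucera, and we do not claim it as new. The
difficulty lies with sentences. If we name a neighborhood $U$ and apply the
Baur--Monk theorem, we obtain statements about the index of $\psi(U)$ in
$\varphi(U)$. These are not monotone in $U$, so $\Lt$ cannot quantify over
them, and their truth depends on the base from which $U$ is taken. We show that
a saturated model has enough neighborhoods on which every such index equals an
$\Lt$-definable one.

\subsubsection*{Outline of the paper}

Section~\ref{s:prelim} fixes the language and collects the facts we use about
it. The classification is proved in Section~\ref{s:inv}, where
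Lemma~\ref{l:regular} is the main step. Section~\ref{s:exp} applies it to
groups of bounded exponent. Section~\ref{s:tvs} deals with real vector spaces,
and Section~\ref{s:disc} lists some remaining problems.

\section{Preliminaries}\label{s:prelim}

Throughout, $R$ is a ring with unit. A \emph{topological $R$-module} is a left
$R$-module with a group topology, not necessarily Hausdorff, in which all maps
$x\mapsto rx$ are continuous. Neighborhoods and bases are always taken at $0$.
An abelian group $G$ has \emph{exponent $n$} if $nG=0$.

\subsection{Local formulas}

\begin{defn}[Local formulas]
The atomic formulas are $s=t$ and $t\in X$, where $s,t$ are module terms and
$X$ is a set variable. \emph{Local formulas} are built from these by $\neg$,
$\wedge$, quantification over points, and two further rules. We may form
$\forall X\,\theta$ if $\theta$ is \emph{positive} in $X$ (every free
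occurrence of $X$ lies under an even number of negations), and
$\exists X\,\theta$ if $\theta$ is \emph{negative} in $X$ (an odd number).
Bound set variables range over neighborhoods.
\end{defn}

The neighborhoods of any point are translates of those of $0$. Local formulas
without free set variables are therefore a notational variant of
$\Lt$-formulas in point variables. We use the following standard facts
\cite{FZ}.

\begin{description}
\item[(L1)] A local formula that is positive (negative) in $X$ stays true when
the value of $X$ is enlarged (shrunk).
\item[(L2)] Truth values do not change if the bound set variables are
restricted to a base.
\item[(L3)] Fix all parameters other than $X$. If $\theta$ is positive
(negative) in $X$, then for all sufficiently small neighborhoods $U$ the truth
value of $\theta(U)$ is that of $\forall X\,\theta$ (of $\exists X\,\theta$).
\end{description}

\subsection{Saturated bases}

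A module $M$ with a base $\B$ is a two-sorted first-order structure $(M,\B)$.
Its ultrapowers are again topological modules with a base.

\begin{defn}[Saturated bases]
A base $\B$ of $M$ is \emph{saturated} if it consists of open subgroups and
$(M,\B)$ is $\aleph_1$-saturated.
\end{defn}

In that case every countable intersection of neighborhoods is a neighborhood.
The next lemma is a standard use of (L2); compare \cite{PZ} for fields and
\cite[Section 2.3]{CGS} for spaces.

\begin{lem}\label{l:sat}
Let $R$ be countable. Every topological $R$-module $M$ has an extension $M^*$
with a saturated base such that local formulas without free set variables have
the same truth values in $M$ and $M^*$ on tuples from $M$.
\end{lem}

\begin{proof}
Take the ultrapower $M_1$ of $M$, with any base, by a nonprincipal ultrafilter
on $\omega$. It is $\aleph_1$-saturated, so countable intersections of
neighborhoods are neighborhoods. Given a neighborhood $U_0$, choose
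neighborhoods with $U_{k+1}-U_{k+1}\subseteq U_k$. Then $\bigcap_kU_k$ is an
open subgroup. Thus the open subgroups form a base $\B_1$ of $M_1$. Let $M^*$
be a second such ultrapower, of $(M_1,\B_1)$. Truth values are preserved by
\L o\'s's theorem and (L2).
\end{proof}

\subsection{The Baur--Monk theorem}

A \emph{pp formula} is built from atomic formulas by $\wedge$ and $\exists x$.
For formulas $\varphi(\bar x),\psi(\bar x)$ and $k\ge1$, we write
$[\varphi:\psi]\le k$ for
\[
\forall\bar x_0\dots\bar x_k\Big(\bigwedge_i\varphi(\bar x_i)\to
\bigvee_{i<j}\psi(\bar x_i-\bar x_j)\Big).
\]
When $\varphi$ and $\psi$ define subgroups, this bounds the index
$[\varphi:\psi]\in\{1,2,\dots,\infty\}$ of $\varphi\cap\psi$ in $\varphi$.

\begin{thm}[\cite{Ba1,Mo}; see {\cite[Appendix A.1]{Ho}}]\label{t:BM}
Consider $R$-modules expanded by finitely many predicates, each naming an
additive subgroup of a finite power of the module. Every first-order formula is
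equivalent, in all such structures, to a Boolean combination of pp formulas and
sentences $[\varphi:\psi]\le k$ with $\varphi,\psi$ pp. For $R=\Z$ the
combination can be computed.
\end{thm}

\section{Elementary invariants}\label{s:inv}

We first define the invariants. We then eliminate quantifiers along any family
of neighborhoods on which certain indices are constant, and construct a family
on which these constants are the invariants.

\subsection{Index sentences}

\begin{defn}[Topological pp formulas]
A \emph{tpp formula} is built from atomic formulas by $\wedge$, $\exists x$ and
$\forall X$.
\end{defn}

A tpp formula $\varphi(\bar x;X_1,\dots,X_r)$ is positive in all its set
variables. We write $\varphi(\bar W)$ for the set that it defines when
$X_i=W_i$. If the module has a base of open subgroups and the $W_i$ are
subgroups, then $\varphi(\bar W)$ is a subgroup, by (L2) and induction.

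\begin{defn}[Invariants]
For tpp formulas $\varphi,\psi$ in the variables $\bar x,X_1,\dots,X_r$, the
\emph{index sentence} $I_k(\varphi,\psi)$ is the local sentence
\[
\forall Y_1\exists X_1\cdots\forall Y_r\exists X_r\;
[\varphi(\bar X):\psi(\bar Y)]\le k .
\]
The \emph{invariant} $\Inv_M(\varphi,\psi)$ is the least $k$ such that
$M\models I_k(\varphi,\psi)$, or $\infty$ if there is none.
\end{defn}

\subsection{Elimination along a cofinal family}

A \emph{chain} of length $r$ is a sequence $W_1\supseteq\dots\supseteq W_r$ of
open subgroups. A set $\F$ of chains is \emph{cofinal} if it contains the empty
chain and, for each $\bar W\in\F$, there are arbitrarily small $U$ with
$(\bar W,U)\in\F$.

An \emph{index symbol} of length $r$ is a triple $(\varphi,\psi,k)$ as in the
last definition. It is \emph{true} on a chain $\bar W$ of length $r$ if
$[\varphi(\bar W):\psi(\bar W)]\le k$. It is \emph{constant} on $\F$ if it has
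the same truth value on all members of $\F$ of length $r$.

\begin{lem}\label{l:elim}
For every local formula $\theta(\bar x;X_1,\dots,X_r)$ there are a finite set
$\Sigma$ of index symbols and a Boolean combination $\theta^*$ of members of
$\Sigma$ and tpp formulas in $\bar x,X_1,\dots,X_r$ with the following
property. If all members of $\Sigma$ are constant on a cofinal family $\F$ in
$M$, then
\[
M\models\theta(\bar a;\bar W)\iff M\models\theta^*(\bar a;\bar W)
\]
for all $\bar a$ and all $\bar W\in\F$ of length $r$. Here each symbol is read
as its constant value. For $R=\Z$, both $\Sigma$ and $\theta^*$ can be
computed.
\end{lem}

\begin{proof}
We use induction on $\theta$. The atomic and Boolean cases are clear.

Let $\theta=\exists x\,\eta$. Distinguish cases according to the values of the
symbols in $\eta^*$. In each case $\eta^*$ becomes a Boolean combination of tpp
formulas, and these define subgroups on every chain in $\F$. Treat them as
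predicates and apply Theorem~\ref{t:BM}. A pp formula in these predicates is a
tpp formula, so the resulting index statements are symbols of length $r$. Add
them to $\Sigma$.

Let $\theta=\forall X_{r+1}\,\eta$. Keep $\Sigma$, and obtain $\theta^*$ from
$\eta^*$ by replacing each of its tpp constituents $\varphi$ by
$\forall X_{r+1}\,\varphi$. Given $\bar a$ and $\bar W$, choose $U$ with
$(\bar W,U)\in\F$ so small that (L3) applies to $\eta$ and to all these
$\varphi$. Then
\[
\theta(\bar a;\bar W)\iff\eta(\bar a;\bar W,U)\iff
\eta^*(\bar a;\bar W,U)\iff\theta^*(\bar a;\bar W).
\]
The quantifier $\exists X$ reduces to this case by negation.
\end{proof}

\subsection{Regular chains}

In this subsection $R$ is countable and $M$ has a saturated base $\B$.

\begin{lem}\label{l:cont}
Suppose that $W_i=\bigcup_nV_{i,n}$ with
$V_{i,0}\subseteq V_{i,1}\subseteq\cdots$, and put
$\bar V_n=(V_{1,n},\dots,V_{r,n})$. Then
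$\varphi(\bar W)=\bigcup_n\varphi(\bar V_n)$ for every tpp formula $\varphi$.
\end{lem}

\begin{proof}
The inclusion $\supseteq$ is (L1). For $\subseteq$ we use induction on
$\varphi$, where only the case $\varphi=\forall X\,\chi$ needs an argument.
Suppose that $\bar a\notin\varphi(\bar V_n)$ for all $n$. Choose neighborhoods
$U_n$ with $\bar a\notin\chi(\bar V_n,U_n)$. Their intersection $U$ is a
neighborhood, and $\bar a\notin\chi(\bar V_n,U)$ for all $n$. By induction
$\bar a\notin\chi(\bar W,U)$, so $\bar a\notin\varphi(\bar W)$.
\end{proof}

A \emph{test} is a formula $\sigma(Z_1,\dots,Z_m)$ of the form
$[\varphi:\psi]\le k$, where $\varphi,\psi$ are tpp and no $Z_j$ is free in
both. For $0\le i\le m$ let $\sigma_i(Z_1,\dots,Z_i)$ be the local formula
$Q_{i+1}Z_{i+1}\cdots Q_mZ_m\,\sigma$. Here $Q_j$ is $\exists$ if $Z_j$ is free
in $\varphi$, and $\forall$ otherwise.

\begin{defn}[Generic families and regular chains]
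A decreasing family $(V_j)_{j\in J}$ in $\B$, indexed by a linear order, is
\emph{generic} if $\sigma_i(V_{j_1},\dots,V_{j_i})$ has the truth value of
$\sigma_0$ for all tests $\sigma$, all $i\le m$ and all $j_1<\dots<j_i$.

A chain $W_1,\dots,W_r$ is \emph{regular} if $W_i=\bigcup_nV_{i,n}$ for a
generic family $(V_{i,n})_{1\le i\le r,\,n<\omega}$ whose indices are ordered
by
\[
(i,n)<(i',n')\iff i<i'\ \text{ or }\ (i=i'\text{ and }n>n').
\]
\end{defn}

Clearly a subsequence of a regular chain is regular.

\begin{lem}\label{l:regular}
The regular chains form a cofinal family. For all tpp formulas $\varphi,\psi$
in $\bar x,X_1,\dots,X_r$ and every regular chain $\bar W$ of length $r$,
\[
[\varphi(\bar W):\psi(\bar W)]=\Inv_M(\varphi,\psi).
\]
\end{lem}

\begin{proof}
Any sufficiently small $V\in\B$ can be appended to a countable generic family
as a new last member. Indeed, by (L3) each formula
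$\sigma_{i+1}(V_{j_1},\dots,V_{j_i},V)$ agrees with
$\sigma_i(V_{j_1},\dots,V_{j_i})$ for small $V$, and there are only countably
many requirements to meet.

Now take the generic family of a regular chain, and let $O\in\B$. We want to
append a block $O\supseteq\cdots\supseteq V_1\supseteq V_0$ and keep the family
generic. This is a set of first-order conditions in $(M,\B)$, with countably
many variables and parameters. The conditions that mention only
$V_0,\dots,V_m$ are met by appending $V_m,V_{m-1},\dots,V_0$ in turn. By
saturation all of them can be met. The open subgroup $\bigcup_nV_n\subseteq O$
then extends the regular chain. This proves cofinality.

Let $\bar W$ be regular, with generic family $(V_{i,n})$. If $n<m$, then the
subgroups $V_{1,m},V_{1,n},\dots,V_{r,m},V_{r,n}$ have increasing indices.
Hence
\begin{equation}\label{e:sep}
M\models I_k(\varphi,\psi)\iff[\varphi(\bar V_n):\psi(\bar V_m)]\le k
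\qquad(n<m).
\end{equation}
Suppose that $I_k(\varphi,\psi)$ holds. By Lemma~\ref{l:cont}, any $k+1$
elements of $\varphi(\bar W)$ lie in some $\varphi(\bar V_n)$. By
\eqref{e:sep}, two of them are congruent modulo
$\psi(\bar V_{n+1})\subseteq\psi(\bar W)$.

Suppose that $I_k(\varphi,\psi)$ fails. By \eqref{e:sep}, for each $m>0$ there
are $k+1$ elements of $\varphi(\bar V_0)$ that are pairwise incongruent modulo
$\psi(\bar V_m)$. These requirements grow stronger with $m$, so by saturation
one choice of elements satisfies them all. These elements lie in
$\varphi(\bar W)$, and by Lemma~\ref{l:cont} they are pairwise incongruent
modulo $\psi(\bar W)$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{t:main}
Let $R$ be any ring. Every local formula without free set variables is
equivalent, in all topological $R$-modules, to a Boolean combination of tpp
formulas without free set variables and index sentences. For $R=\Z$ the
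combination can be computed. Two topological $R$-modules satisfy the same local
sentences iff they have the same invariants.
\end{thm}

\begin{proof}
A formula $\theta$ mentions finitely many scalars. Passing to the subring that
they generate, we may assume that $R$ is countable. Apply Lemma~\ref{l:elim}
with $r=0$, and replace each symbol $(\varphi,\psi,k)$ in $\theta^*$ by
$I_k(\varphi,\psi)$. By Lemma~\ref{l:regular}, the result is equivalent to
$\theta$ in every module with a saturated base. By Lemma~\ref{l:sat}, it is
equivalent to $\theta$ in every topological module. The last assertion follows
because a tpp formula without any free variables is always true.
\end{proof}

\begin{cor}\label{c:prod}
We have $\Inv_{M\times M'}=\Inv_M\cdot\Inv_{M'}$. In particular, if $M\times M$
and $M'\times M'$ are $\Lt$-equivalent, then so are $M$ and $M'$.
\end{cor}

\begin{proof}
Ultrapowers commute with finite products. As in Lemma~\ref{l:sat}, we may
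therefore assume that $M$ and $M'$ have bases of open subgroups. By (L3), an
invariant is then the iterated limit of
$[\varphi(\bar X):\psi(\bar Y)]$ in $\{1,2,\dots,\infty\}$, as
$X_r,Y_r,\dots,X_1,Y_1$ shrink in turn along such a base. In $M\times M'$ use
the base of products $U\times U'$. On it tpp formulas are evaluated
componentwise, so the indices multiply, and so do their limits.
\end{proof}

\section{Groups of bounded exponent}\label{s:exp}

A single subgroup of a group of exponent $p^9$ suffices for undecidability
\cite{Ba2}, and wild behavior of a single subgroup begins at $p^7$ \cite{RS}.
Long chains of subgroups become wild earlier, at $p^3$ (compare \cite{Si}). We
show that a topology can carry such a chain, and that at $p^2$ all possible
invariants can be listed.

\subsection{Exponent $p^3$}

As in Baur's proof \cite{Ba2}, we encode a word problem. Fix a monoid $\Pi$,
finitely presented on two generators $\alpha,\beta$, whose word problem is
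unsolvable \cite{Ha}. A \emph{pp inclusion} is a statement
$\varphi\subseteq\psi$, where $\varphi,\psi$ are pp formulas in the language of
abelian groups with eight unary predicates. Given subgroups
$M=A_0\supseteq A_1\supseteq\dots\supseteq A_9=0$ and a weakly increasing map
$j:\{1,\dots,8\}\to\{0,\dots,9\}$, put
$M_j=(M,A_{j(1)},\dots,A_{j(8)})$.

\begin{lem}\label{l:flags}
There are pp inclusions $\iota_1,\dots,\iota_m$, pp inclusions $\iota_{u,v}$
computable from words $u,v$, and a countable group $M$ of exponent $p^3$ with
subgroups $A_i$ as above, such that:
\begin{enumerate}
\item if $u=v$ in $\Pi$, then $\iota_1,\dots,\iota_m$ imply $\iota_{u,v}$ in
every abelian group with a decreasing sequence of eight subgroups;
\item $\iota_1,\dots,\iota_m$ hold in every $M_j$;
\item if $u\ne v$ in $\Pi$, then $\iota_{u,v}$ fails in $M_{\mathrm{id}}$.
\end{enumerate}
\end{lem}

\begin{proof}
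Let $M$ be any abelian group with subgroups $A_1\supseteq\dots\supseteq A_8$.
Define three flags in $Q=p^2M$:
\begin{align*}
&F_0=0, && F_i=p^2A_{4-i}\quad(i=1,2,3), && F_4=Q,\\
&L_1=Q, && L_i=p(A_{i+2}\cap pM)\quad(i=2,3,4), && L_5=0,\\
&H_0=0, && H_1=A_8\cap Q,\quad H_2=A_7\cap Q, && H_3=Q.
\end{align*}
Put $E_i=F_i\cap L_i$ for $1\le i\le4$. Let $T$ be the group of all
$\bar x\in E_1\times\dots\times E_4$ such that $x_1+\dots+x_4\in H_1$ and
$x_2\in H_2+E_3+E_4$. Let $K$ be the sum of the eleven subgroups of $T$ defined
by the conditions
\begin{gather*}
x_i\in F_{i-1},\qquad x_i\in L_{i+1}\qquad(1\le i\le4),\\
x_1+\dots+x_4=0,\qquad x_2\in H_1+E_3+E_4,\qquad x_4\in H_2 .
\end{gather*}
If two consecutive members of one of the flags coincide, then the corresponding
condition holds throughout $T$, so $K=T$.

Define subgroups of $T\times T$ by
\begin{align*}
\rho_\alpha&=\{(\bar x,\bar y): x_2+y_3\in H_2+E_4\}+K\times K,\\
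\rho_\beta&=\{(\bar x,\bar y): x_2+y_4\in H_2+E_3\}+K\times K.
\end{align*}
All these groups are pp-definable. Let $\iota_1,\dots,\iota_m$ say that
$\rho_\alpha,\rho_\beta$ induce total, single-valued maps on $T/K$ that satisfy
the defining relations of $\Pi$. Let $\iota_{u,v}$ say that the composites
along $u$ and $v$ agree modulo $K$. Each of these statements is a pp inclusion.
Then (1) holds, and all the inclusions are true whenever $K=T$.

For (2) and (3), let $V=\mathbb F_p[\Pi]$, on which $\alpha,\beta$ act by left
multiplication. Let $M$ be a free $\Z/p^3$-module with $p^2M=Q=V^4$. Take $F_i$
to consist of the first $i$ coordinates and $L_i$ of the coordinates
$i,\dots,4$, and put
\[
H_1=\{(x,x,x,x):x\in V\},\qquad H_2=H_1+\{(0,y,\alpha y,\beta y):y\in V\}.
\]
These flags arise from the decreasing sequence given by
\[
A_{4-i}=\{x\in M:p^2x\in F_i\},\quad A_{i+2}=\{x\in pM:px\in L_i\},\quad
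A_7=H_2,\quad A_8=H_1,
\]
with $i=1,2,3$ in the first formula and $i=2,3,4$ in the second. In
$M_{\mathrm{id}}$ the group $E_i$ is the $i$-th copy of $V$. The group $T$
consists of the quadruples with the same element of $V$ in each copy, and
$K=0$. The relations $\rho_\alpha,\rho_\beta$ are the graphs of $\alpha,\beta$.
This gives (3), and (2) for $j=\mathrm{id}$.

For any $j$, each flag of $M_j$ consists of members of the corresponding flag
of $M_{\mathrm{id}}$. The three flags are free of repetitions only if $j$ is
the identity on $\{1,2,3\}$, on $\{4,5,6\}$ and on $\{7,8\}$, respectively. So
$K=T$ in $M_j$ whenever $j\ne\mathrm{id}$. This completes the proof of (2).
\end{proof}

\begin{thm}\label{t:p3}
There is a countable metrizable abelian group $G$ of exponent $p^3$ such that
every class of topological abelian groups containing $G$ has an undecidable
$\Lt$-theory.
\end{thm}

\begin{proof}
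For a pp inclusion $\iota$, say $\varphi\subseteq\psi$, let $\hat\iota$ be the
sentence $I_1(\varphi,\psi)$. Let $\theta_{u,v}$ be
$\hat\iota_1\wedge\dots\wedge\hat\iota_m\to\hat\iota_{u,v}$. If $u=v$ in $\Pi$,
then $\theta_{u,v}$ holds in every topological abelian group. To see this, pass
to a saturated base by Lemma~\ref{l:sat}, and apply Lemmas~\ref{l:regular}
and~\ref{l:flags}(1) to a regular chain of length $8$.

Take $M$ and the $A_i$ from Lemma~\ref{l:flags}. Let $c$ range over the
sequences $c_1<\dots<c_9$ of positive integers, and put
\[
G=\bigoplus_cM,\qquad U_s=\bigoplus_cA_{|\{i\,:\,c_i\le s\}|}\quad(s\ge1).
\]
The $U_s$ decrease and have trivial intersection. We take them as a base.

Suppose that $\iota$ holds in every $M_j$. For $s_1<\dots<s_8$, the structure
$(G,U_{s_1},\dots,U_{s_8})$ is a direct sum of structures $M_j$, so it
satisfies $\iota$. Answering each $Y_i$ by some $X_i=U_{s_i}\subseteq Y_i$ with
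increasing $s_i$, we see that $G\models\hat\iota$.

Suppose that $\iota$ fails in $M_{\mathrm{id}}$. By (L3), the truth value of
$\hat\iota$ is that of its matrix at $Y_i=U_{t_i}$ and $X_i=U_{s_i}$, for
suitable $t_1<s_1<\dots<t_8<s_8$. In the summand $c=(t_1,\dots,t_8,s_8+1)$,
both $X_i$ and $Y_i$ have the component $A_i$. Hence
$\varphi(\bar X)\not\subseteq\psi(\bar Y)$, and $\hat\iota$ fails in $G$.

By Lemma~\ref{l:flags}(2,3), $\theta_{u,v}$ fails in $G$ whenever $u\ne v$ in
$\Pi$. So the word problem reduces to the theory of the class.
\end{proof}

\subsection{Exponent $p^2$: cyclic decomposition}

Let $G$ be a Hausdorff group of exponent $p^2$ with a base of open subgroups,
and put $B=\{x\in G:px=0\}$. For an open subgroup $W$ define
\[
W^0=W,\qquad W^{m+1}=\bigcap_U\,(pW+U^m),
\]
where $U$ ranges over the open subgroups. These operations are analogous to
Solecki's approximations of a Polishable subgroup \cite{So}. Each $W^m$ is
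defined from $W$ by a tpp formula. The group $W^1$ is the closure of $pW$, so
it lies in the closed subgroup $W\cap B$. By induction,
$W^0\supseteq W^1\supseteq W^2\supseteq\dots\supseteq pW$.

Fix a \emph{depth} $N\ge1$. Given a chain $W_1,\dots,W_r$, put $W_0=G$. Let
$G[\bar W]$ be the expansion of $G$ by the predicates
\[
P_i^m=W_i^m\quad(0\le m\le N),\qquad P_i^{N+1}=pW_i\qquad(0\le i\le r).
\]

\begin{defn}[Profiles]
A \emph{profile} of rank $r\ge1$ is a sequence $t=(t_0,\dots,t_{N+1})$ of
integers with $t_0\ge0$ that has the form
\[
\pr{n,b,a}=(r,\dots,r,b,a,\dots,a),
\]
with $b$ in position $n$. We require that either $n\le N$ and
$-1\le a\le b<r$, or $n=N+1$ and $-1\le a=b\le r$.
\end{defn}

Equivalently, $t$ is a non-increasing sequence in $\{-1,\dots,r\}$ with
$t_0\ge0$, in which $t_m<r$ implies $t_{m+1}=t_{N+1}$. Profiles of the same
rank are compared entrywise.

To each $t=\pr{n,b,a}$ we attach a cyclic structure $C_t$ with generator $g$.
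If $a=-1$, then $g$ has order $p$ and we put $e=g$. Otherwise $g$ has order
$p^2$ and we put $e=pg$. The predicates are the subgroups determined by
\[
e\in P_i^m\iff i\le t_m,\qquad\text{and, if }a\ge0,\qquad
g\in P_i^m\iff m=0\text{ and }i\le a.
\]
If $t'\le t$, there is a \emph{canonical map} $C_{t'}\to C_t$. It sends $g'$ to
$g$ if $g'$ has order $p^2$, and to $e$ otherwise. It is an injective
homomorphism of structures.

We also attach to $t$ the pp formulas
\[
\varphi_t=B\cap P_a^{N+1}\cap P_b^n\cap P_r^{n-1},\qquad
\psi_t=P_{a+1}^{N+1}+P_{b+1}^n .
\]
Here factors with a negative index are omitted, and $P_{r+1}^m=0$. From the
form of profiles we get
\begin{equation}\label{e:detect}
\varphi_t(C_{t'})\ne0\iff t'\ge t,\qquad\psi_t(C_{t'})=0\iff t'\le t.
\end{equation}

\begin{lem}\label{l:decomp}
For $r\ge1$, the structure $G[\bar W]$ is a direct sum of structures $C_t$. The
multiplicity of $C_t$, as an element of $\{0,1,\dots,\infty\}$, is
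$\log_p[\varphi_t:\psi_t]$.
\end{lem}

\begin{proof}
The vector space $B$ carries two finite flags. One is
$pW_0\supseteq\dots\supseteq pW_r$. The other is
\[
B\cap P_0^0\supseteq\dots\supseteq B\cap P_r^0\supseteq
P_0^1\cap P_r^0\supseteq\dots\supseteq P_r^1\supseteq
P_0^2\cap P_r^1\supseteq\dots\supseteq P_r^N .
\]
Any two finite flags have a common adapted basis, so fix one. For
$1\le m\le N$ we have $pW_i\subseteq P_i^m\subseteq pW_i+P_r^{m-1}$, and
therefore
\[
P_i^m=pW_i+(P_i^m\cap P_r^{m-1}).
\]
Thus every $B\cap P_i^m$ is spanned by basis vectors. For a basis vector $e$,
let $t_m$ be the largest $i$ with $e\in P_i^m$, or $-1$ if there is none. The
displayed equation shows that $t$ is a profile.

Put $a=t_{N+1}$. Choose $g_e\in W_a$ with $pg_e=e$ if $a\ge0$, and put $g_e=e$
otherwise. Any $x\in W_i$ differs from a combination of the $g_e$ with $a\ge i$
by an element of $B\cap W_i$. It follows that $G=\bigoplus_e\Z g_e$ and that
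this decomposition respects all predicates.

Finally, $\varphi_t\subseteq B$. So by \eqref{e:detect} the index
$[\varphi_t:\psi_t]$ equals $p$ in $C_t$ and $1$ in every other $C_{t'}$.
\end{proof}

\begin{lem}\label{l:tpp}
From a tpp formula in $\bar x,X_1,\dots,X_r$ one can compute a depth $N$ and a
pp formula in the predicates $P_i^m$ that is equivalent to it on all chains of
length $r$ in all groups $G$ as above.
\end{lem}

\begin{proof}
We use induction. Only the quantifier $\forall X_{r+1}$ needs attention. Let
$\varphi(\bar x)$ be a pp formula of depth $N$ for chains of length $r+1$.
Consider the conditions $\lambda(\bar x)\in\psi_t$, where $\lambda$ is a linear
form with coefficients modulo $p^2$ and $t$ has rank $r+1$. We claim that
$\varphi$ is equivalent to the conjunction of those conditions that it implies
in every $C_{t'}$. This conjunction is finite and computable.

By Lemma~\ref{l:decomp} it is enough to check the claim in each $C_t$. Let
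$\bar x\notin\varphi(C_t)$. Since $C_t$ is finite cyclic, some $\lambda$
vanishes on $\varphi(C_t)$ but not at $\bar x$. Then
$\lambda(\bar x)\notin\psi_t(C_t)=0$. We show that $\varphi$ implies the
condition $\lambda\in\psi_t$ in every $C_{t'}$. If not, take
$\bar y\in\varphi(C_{t'})$ with $y=\lambda(\bar y)\notin\psi_t$. It suffices to
find a homomorphism of structures $h:C_{t'}\to C_t$ with $h(y)\ne0$, since then
$\lambda$ does not vanish at $h(\bar y)\in\varphi(C_t)$.

If $t'\le t$, use the canonical map. Otherwise $e'\in\psi_t$ by
\eqref{e:detect}, so $C_{t'}$ has order $p^2$ and $y$ generates it. Put
$h(g')=e$. As $h(e')=0$, we only need $t'_{N+1}\le t_0$. Write $t=\pr{n,b,a}$.
If $n\ge1$, then $t_0$ is the largest possible entry. If $n=0$, then
$g'\notin P_{b+1}^0$ gives $t'_{N+1}\le b=t_0$. This proves the claim.

The quantifier $\forall X_{r+1}$ distributes over the conjunction. It remains
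to intersect $\psi_t=P_{a+1}^{N+1}+P_{b+1}^n$ over all small $U=W_{r+1}$. If
$b<r$, then $\psi_t$ does not depend on $U$. If $a\ge r$, then
$\psi_t\subseteq U$ and the intersection is $0$. In the remaining case
$a<b=r$ and $n\le N$. Then $\psi_t=pW_{a+1}+U^n$, and the intersection is
$W_{a+1}^{n+1}$, a predicate of depth $N+1$.
\end{proof}

\subsection{Exponent $p^2$: the possible multiplicities}

We keep the depth $N$ fixed. The \emph{shape} of a profile $\pr{n,b,a}$ of rank
$r$ consists of $n$ and the order type of the tuple $(-1,0,a,b,r)$. There are
finitely many shapes, and all of them occur in rank $3$. For a function $d$
from shapes to $\{0,1,\dots,\infty\}$, we write $d(t)$ for its value at the
shape of $t$.

For $1\le i\le r+1$, put $\delta_i(j)=j$ if $j<i$, and $\delta_i(j)=j-1$
otherwise. Applied entrywise, $\delta_i$ maps profiles of rank $r+1$ to
profiles of rank $r$. Forgetting the predicates $P_i^m$ and renumbering turns
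$C_{t'}$ into $C_{\delta_it'}$.

\begin{defn}[Coherence]
The function $d$ is \emph{coherent} if the following hold for every profile
$t=\pr{n,b,a}$ of every rank $r\ge1$.
\begin{description}
\item[(C1)] $d(t)=\sum\{d(t'):\delta_it'=t\}$ for $1\le i\le r+1$.
\item[(C2)] If $d(t)>0$ and $1\le n\le N$, then $d(t^-)=\infty$, where
$t^-=\pr{n-1,r,b}$ has rank $r+1$.
\item[(C3)] If $d(t)>0$ and $t_1=r$, then $d(z)=\infty$, where $z=\pr{0,r,r}$
has rank $r+1$.
\end{description}
\end{defn}

The equation in (C1) depends only on the shape of $t$ and on which of $a,b,r$
equal $i-1$. The other two conditions depend only on the shape of $t$. So it is
enough to check coherence for $r=3$. Moreover, one of the profiles $t'$ in (C1)
has the same shape as $t$. The equation therefore says that either
$d(t)=\infty$ or all the other terms vanish. Hence \emph{coherence is a finite
condition, and it depends only on which values of $d$ are zero and which are
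infinite}.

\begin{lem}\label{l:nec}
If $G$ has a saturated base, there is a coherent $d$ such that $C_t$ has
multiplicity $d(t)$ in $G[\bar W]$ for every regular chain $\bar W$ of length
$r\ge1$ and every $t$ of rank $r$.
\end{lem}

\begin{proof}
By Lemmas~\ref{l:decomp} and~\ref{l:regular}, the multiplicity is
$\log_p\Inv_G(\varphi_t,\psi_t)$. The set variables that actually occur in the
matrix of $I_k(\varphi_t,\psi_t)$ are quantified in the order
\[
X_a,\ Y_{a+1},\ X_b,\ Y_{b+1},\ X_r .
\]
From this list we omit repetitions, variables whose index is not in
$\{1,\dots,r\}$, and $X_r$ if $n=0$. Up to renaming and vacuous quantifiers,
the sentence thus depends only on the shape of $t$. This defines $d$.

Condition (C1) holds because subsequences of regular chains are regular. The
profiles $t^-$ and $z$ have an entry $r$ strictly between $0$ and their rank.
Each of them therefore has two preimages of its own shape under
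$\delta_{r+1}$. By (C1), their multiplicities are $0$ or $\infty$, so we only
have to show that they occur.

For (C2), let $e$ belong to a summand $C_t$. Then $e\in W_r^{n-1}$ and
$e\notin W_{b+1}^n$. Extend the regular chain by a subgroup $U$ so small that
$e\notin pW_{b+1}+U^{n-1}$. If $b\ge0$, then
$e\in W_b^n\subseteq pW_b+U^{n-1}$, so $e=u+y$ with $u\in pW_b$ and
$y\in U^{n-1}$. If $b=-1$, put $u=e$ and read $pW_b$ as $B$. In both cases
\[
u\in pW_b\cap W_r^{n-1},\qquad u\notin pW_{b+1}+U^{n-1}.
\]
Some component of $u$ in $G[\bar W,U]$ has the same two properties. Its profile
has the entry $r$ in position $n-1$ and the last entry $b<r$, so it is $t^-$.

For (C3), $t_1=r$ shows that the closure of $pW_r$ is nonzero. As $G$ is
Hausdorff, $pW_r\ne0$. Extend the regular chain by some $U$ that does not
contain $pW_r$. Then some summand has $e\in pW_r\setminus U$, and its profile
is $z$.
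\end{proof}

\begin{lem}\label{l:real}
For every coherent $d$ there is a countable Hausdorff group $G$ of exponent
$p^2$, with a base $W_1\supseteq W_2\supseteq\cdots$ of open subgroups, such
that $G[W_{s_1},\dots,W_{s_r}]$ has the multiplicities $d$ whenever $r\ge1$ and
$s_1<\dots<s_r$.
\end{lem}

\begin{proof}
For $r\ge1$, let $G_r$ be the direct sum of $d(t)$ copies of $C_t$ for each $t$
of rank $r$, where $\infty$ means $\aleph_0$. We define $j_r:G_r\to G_{r+1}$.
To each summand of $G_r$, with profile $t=\pr{n,b,a}$, assign up to three
summands of $G_{r+1}$:
\begin{itemize}
\item one with the profile $t^+$ obtained by replacing every entry $r$ by
$r+1$, unless all entries of $t$ equal $r$;
\item one with the profile $t^-$, if $1\le n\le N$;
\item one with the profile $z$, if $t_1=r$.
\end{itemize}
We can make all assigned summands distinct. Indeed, $d(t^+)=d(t)$, the profiles
$t^-$ and $z$ have infinite multiplicity by (C2) and (C3), and they have an
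entry $r$ while no $t^+$ does.

Each assigned profile $t'$ satisfies $\delta_{r+1}t'\ge t$. On the given
summand, let $j_r$ be the sum of the canonical maps into its assigned summands.
We have $\delta_{r+1}t'=t$ for $t'=t^+$, and for $t'=z$ if all entries of $t$
equal $r$. So $j_r$ is a split embedding of $G_r$ into the reduct of $G_{r+1}$
to the predicates of $G_r$.

We claim that for $x\in G_r$, $0\le i\le r$ and $0\le m<N$,
\begin{align}
j_r(x)\in P_{r+1}^0&\iff x=0,\label{e:haus}\\
j_r(x)\in P_i^{N+1}+P_{r+1}^m&\iff x\in P_i^{m+1}.\label{e:clos}
\end{align}
It suffices to consider $x$ in a single summand $C_t$. The element $j_r(e)$ has
a component outside $P_{r+1}^0$. This is the $t^+$-component if $n=0$, the
$t^-$-component if $n=1$, and the $z$-component if $n\ge2$. Hence
\eqref{e:haus} holds.

Both sides of \eqref{e:clos} imply $px=0$, the left side by \eqref{e:haus}. So
we may take $x=e$. A component of $j_r(e)$ with profile $t'$ lies in
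$P_i^{N+1}+P_{r+1}^m$ iff $t'_m=r+1$ or $i\le t'_{N+1}$. Thus the
$t^+$-component requires $i\le a$ when $m\ge n$, the $t^-$-component requires
$i\le b$ when $m\ge n-1$, and the $z$-component requires nothing. Together
these requirements say that $i\le t_{m+1}$. This proves \eqref{e:clos}.

Let $G$ be the direct limit of the $G_r$, with the limit predicates $P_i^m$,
and take the subgroups $W_i=P_i^0$ as a base. As the embeddings split, pp
formulas in the predicates of $G_r$ have the same truth values in $G_r$ and
$G$. By \eqref{e:haus}, $G$ is Hausdorff. We have $P_i^{N+1}=pW_i$, and
\eqref{e:clos} gives $P_i^{m+1}=\bigcap_k(pW_i+P_k^m)$ for $m<N$. By induction,
$P_i^m=W_i^m$ for $m\le N$.

Finally, let $s_1<\dots<s_r\le k$. By (C1), the reduct of $G_k$ to the indices
$0,s_1,\dots,s_r$ has the multiplicities $d$. The index
$[\varphi_t:\psi_t]$ in $G[W_{s_1},\dots,W_{s_r}]$ is the supremum of the
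indices in these reducts. So that structure also has the multiplicities $d$.
\end{proof}

\subsection{The decision procedure}

\begin{thm}\label{t:cube}
The $\Lt$-theory of Hausdorff abelian groups of exponent $n$ is decidable iff
$n$ is cube-free.
\end{thm}

\begin{proof}
If $p^3$ divides $n$, apply Theorem~\ref{t:p3}.

Let $n=p^2$, and let $\theta$ be a local sentence. Compute $\Sigma$ and
$\theta^*$ by Lemma~\ref{l:elim}. Symbols of length $0$ can be evaluated on
chains of length $1$. By Lemma~\ref{l:tpp}, compute a depth $N$ at which all
formulas occurring in $\Sigma$ are pp. In a direct sum with multiplicities $d$,
\[
[\varphi:\psi]=\prod_t\,[\varphi(C_t):\psi(C_t)]^{d(t)} .
\]
So $d$ effectively assigns a truth value to each member of $\Sigma$, and hence
to $\theta^*$.

The sentence $\theta$ has a Hausdorff model of exponent $p^2$ iff some coherent
$d$ makes $\theta^*$ true. From left to right, this follows from
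Lemmas~\ref{l:sat} and~\ref{l:nec}, by applying Lemma~\ref{l:elim} to the
regular chains. From right to left, take the group of Lemma~\ref{l:real} and
apply Lemma~\ref{l:elim} to the finite subsequences of its base.

Let $\kappa\ge1$ bound the numbers $k$ occurring in $\Sigma$. Replacing every
finite value of $d$ above $\kappa$ by $\kappa$ preserves coherence. It also
preserves the truth values of the symbols, because $2^\kappa>\kappa$. So only
finitely many functions $d$ need to be checked. This proves decidability for
$p^2$. It also proves it for $p$, since exponent $p$ is expressed by one
sentence.

Let $n$ be cube-free. A group of exponent $n$ is the topological product of its
primary components, because the projections are multiplications by integers. By
Theorem~\ref{t:main}, the truth of $\theta$ is a computable function of
finitely many invariants, each truncated at a computable bound. For each prime
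dividing $n$, the cases already treated let us compute which tuples of
truncated values occur. Corollary~\ref{c:prod} then gives the tuples that occur
in exponent $n$.
\end{proof}

\section{Real vector spaces}\label{s:tvs}

Following \cite{FZ}, we view a real topological vector space $E$ as a
two-sorted structure, with a sort for the ordered field $\R$. Set variables
range over the neighborhoods of $0$ in $E$. Local formulas are defined as
before, and (L1)--(L3) still hold.

We adapt the construction of Theorem~\ref{t:p3}, in which each coordinate of
the basic neighborhoods shrinks at finitely many prescribed stages. Related
shifting constructions are familiar from Moscatelli's work on Fr\'echet spaces
\cite{Mos}.

\begin{thm}\label{t:frechet}
Every class of real topological vector spaces that contains the separable
Fr\'echet spaces has an undecidable $\Lt$-theory.
\end{thm}

\begin{proof}
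Consider first-order sentences $\chi$ with one binary predicate and without
equality. No recursive set contains all valid $\chi$ and omits all $\chi$ that
have a finite countermodel \cite[Chapter 3]{BGG}. It therefore suffices to
compute a local sentence $\chi^\sharp$ that holds in all spaces in the first
case, and fails in a separable Fr\'echet space in the second.

\emph{The translation.} For positive scalars $\mu_1,\mu_2,\mu_3,\varepsilon$,
put $\nu_0=1$ and $\nu_i=\mu_1\cdots\mu_i$. Let
$\Phi(\mu_1,\mu_2,\mu_3;\varepsilon)$ be the formula
\[
\bigcap_{i=0}^3\nu_iX_i\ \not\subseteq\ \varepsilon\sum_{i=0}^3\nu_iY_i .
\]
It is positive in the $X_i$ and negative in the $Y_i$. With a scalar parameter
$t>1$, define
\[
D(\mu):\ \ \mu\ge t^2\wedge\Phi(t^{40},\mu,\mu;t^{-1}),\qquad\qquad
S(\mu,\mu'):\ \ \Phi(t^{20},\mu,\mu';t^{-7}).
\]
Obtain $\chi^D$ from $\chi$ by relativizing the quantifiers to $D$ and
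replacing the predicate by $S$. In the formula
$\forall t>1\,(\exists\mu\,D(\mu)\to\chi^D)$, rename $X_i,Y_i$ as $X_i',Y_i'$
in all negative occurrences of $\Phi$. Then prefix
\[
\forall Y_0'\exists Y_0\forall X_0\exists X_0'\ \cdots\
\forall Y_3'\exists Y_3\forall X_3\exists X_3' .
\]
The result is a local sentence $\chi^\sharp$. If $\chi$ is valid, choose
$Y_i=Y_i'$ and $X_i'=X_i$. Then $D$ and $S$ define a single structure, so
$\chi^\sharp$ holds in every space.

\emph{The space.} Suppose that $\chi$ fails in $(\{1,\dots,n\},\rho)$. Put
\[
\Omega=\{(1,i,j):(i,j)\in\rho\}\cup\{(2,i,i):1\le i\le n\},\qquad
t_k=2^{k!}.
\]
Let $\Lambda$ be the set of triples $\lambda=(k,w,c)$, where $k\ge1$,
$w\in\Omega$, and $c=(c_1<c_2<c_3)$ is a sequence of positive integers. For
$s\ge1$ put
\[
J_s(\lambda)=\prod_{l\,:\,c_l\le s}t_k^{20w_l},\qquad
r_s(\lambda)=2^{-s}/J_s(\lambda).
\]
Let $E$ consist of all $x\in\R^\Lambda$ such that
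$(x_\lambda/r_s(\lambda))_\lambda\in c_0(\Lambda)$ for every $s$. This K\"othe
echelon space is a separable Fr\'echet space. The boxes
$U_s=\{x\in E:|x_\lambda|\le r_s(\lambda)\text{ for all }\lambda\}$ form a
base.

Take $Y_i=U_{u_i}$ and $X_i=U_{s_i}$, where $u_0<s_0<\dots<u_3<s_3$.
Intersections and sums of boxes are boxes. Hence $\Phi$ holds iff some
$\lambda$ satisfies
\begin{equation}\label{e:box}
\min_i\nu_ir_{s_i}(\lambda)>\varepsilon\sum_i\nu_ir_{u_i}(\lambda).
\end{equation}
Let $t=t_k$, where $k\ge4$ and $t>4\cdot2^{s_3}$. Call two positive numbers
\emph{$q$-close} if their ratio lies in $[t^{-q},t^q]$. Suppose that
$\varepsilon=t^{-h}$ with $h\in\{1,7\}$, that $\mu_1\in\{t^{20},t^{40}\}$, and
that $\mu_2,\mu_3\ge t^{h+1}$. We claim:
\begin{enumerate}
\item[(a)] If $3q+1\le h$ and, for some $w\in\Omega$, each $\mu_l$ is $q$-close
to $t^{20w_l}$, then $\Phi$ holds.
\item[(b)] If $\Phi$ holds then, for some $w\in\Omega$, each $\mu_l$ is
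$(h+1)$-close to $t^{20w_l}$.
\end{enumerate}

For (a), take $\lambda=(k,w,(u_1,u_2,u_3))$. Then $J_{u_i}=J_{s_i}$ at
$\lambda$, and the four numbers $\nu_i/J_{s_i}$ are pairwise $3q$-close. So
\eqref{e:box} follows from $t^{h-3q}>4\cdot2^{s_3}$.

For (b), let $\lambda=(k',w,c)$ satisfy \eqref{e:box}. Then
\[
\nu_j/J_{u_j}<t^{h+1}\,\nu_i/J_{s_i}\qquad\text{for all }i,j .
\]
Put $Q_l=J_{u_l}/J_{s_{l-1}}$ for $l=1,2,3$. The cases $(i,j)=(l-1,l)$ and
$(i,j)=(l,l-1)$ give
\[
t^{-h-1}Q_l<\mu_l<t^{h+1}Q_l .
\]
In particular $Q_l>1$, so each of the three disjoint intervals
$(s_{l-1},u_l]$ contains a member of $c$. Thus the $l$-th interval contains
exactly $c_l$, and $Q_l=t_{k'}^{20w_l}$. Now $t^{12}<Q_1<t^{48}$. If $k'>k$
then $Q_1\ge t^{20(k+1)}$, and if $k'<k$ then $Q_1\le t^{40/k}$. Both are
impossible, so $k'=k$. This proves (b).

\emph{The refutation.} Put $\Delta_i=[t^{20i-2},t^{20i+2}]$ for $1\le i\le n$.
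By the claim with $h=1$ and $q=0$, the set $D$ contains every $t^{20i}$ and is
contained in $\bigcup_i\Delta_i$. By the claim with $h=7$ and $q=2$, for
$\mu\in\Delta_i$ and $\mu'\in\Delta_j$ we have $S(\mu,\mu')$ iff
$(i,j)\in\rho$.

By (L3), the truth value of $\chi^\sharp$ in $E$ is obtained by deleting its
sixteen set quantifiers and giving their variables suitable values $U_s$, with
strictly increasing $s$. For large $k$ and $t=t_k$, the previous paragraph then
applies to both the primed and the unprimed variables. So $\exists\mu\,D(\mu)$
is true. By induction on formulas, $\chi^D$ has the truth value that $\chi$ has
in $(\{1,\dots,n\},\rho)$, which is false. Hence $\chi^\sharp$ fails in $E$.
\end{proof}

\section{Discussion}\label{s:disc}

The theory of a topological module is determined by the indices of its tpp
subgroups, just as in the discrete case. The additional ingredient is the order
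in which the neighborhoods on the two sides of an index are chosen. This order
lets a topology record a long chain of subgroups, which is why undecidability
already appears at exponent $p^3$. Table~\ref{tab:summary} collects the
decidability results.

\begin{table}[h]
\caption{Decidability of $\Lt$-theories}\label{tab:summary}
\begin{center}\small
\begin{tabular}{l|l|l}
Class & Theory & Reference\\ \hline
Hausdorff abelian groups of cube-free exponent $n$ & decidable & Theorem~\ref{t:cube}\\
Hausdorff abelian groups of exponent $n$, $p^3\mid n$ & undecidable & Theorem~\ref{t:p3}\\
Locally bounded real vector spaces & decidable & \cite{FZ}\\
Real Fr\'echet spaces & undecidable & Theorem~\ref{t:frechet}\\
All real topological vector spaces & undecidable & Theorem~\ref{t:frechet}
\end{tabular}
\end{center}
\end{table}

Our methods leave the following questions open.

\begin{itemize}
\item {\bf Other rings.} Theorem~\ref{t:main} holds over every ring, but our
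description of the possible invariants uses the structure of $\Z/p^2$. For
which finite rings do the Hausdorff modules have a decidable theory?

\item {\bf Polish groups.} The groups built in Lemma~\ref{l:real} are countable
and in general not complete. Which coherent functions are realized by Polish
groups?

\item {\bf Nuclear spaces.} The proof of Theorem~\ref{t:frechet} uses
infinitely many coordinates on which two given weights have the same ratio. Is
the theory of nuclear Fr\'echet spaces decidable?
\end{itemize}

\end{document}
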